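\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the bounds for the path-avoidance vertex-coloring game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Builder presents a forest vertex by vertex, and Painter gives each vertex one of two colors on arrival. Let $k^*(P_\ell,2)$ be the least $k$ such that Builder can force a monochromatic path on $\ell$ vertices while keeping all components at size at most~$k$. Greedy coloring shows that $k^*(P_\ell,2)\geq\ell^2$. M\"utze and Sp\"ohel proved that $k^*(P_\ell,2)$ is $\Omega(\ell^{2.01})$ and $O(\ell^{2.59})$, by translating the game into a recursion along lattice walks and studying its asymptotics.

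We give a short, self-contained proof of both bounds that works directly with the game. For the lower bound, Painter maintains an explicit family of linear inequalities, and a convex combination of two of them shows that she can always do so. For the upper bound, Builder iterates a single doubling step.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The path-avoidance game}

We write $v(G)$ for the number of vertices of a graph $G$, and $P_\ell$ for the path on $\ell$ vertices. Two players, \emph{Builder} and \emph{Painter}, grow a vertex-colored graph, called the \emph{board}, which initially has no vertices. A step consists of Builder adding one vertex, joined to any earlier vertices he likes, and Painter giving it color~1 or color~2 for good. Builder must obey a \emph{tree size restriction}~$k$: the board always has to be a forest whose components have at most $k$ vertices each. He wins the \emph{$P_\ell$-avoidance game} if a monochromatic $P_\ell$ appears after finitely many steps. The least $k$ for which he can force a win is denoted by $k^*(P_\ell,2)$.

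\subsection{Background: coloring random graphs online}

The interest in this parameter comes from a problem studied by Marciniszyn and Sp\"ohel~\cite{MaS}, in which Painter receives the vertices of the random graph $G_{n,p}$ one at a time and tries to avoid a monochromatic copy of a fixed graph~$F$. M\"utze, Rast and Sp\"ohel~\cite{MRS} showed that the threshold of this problem is determined by a deterministic game. For $F=P_\ell$ and two colors that game is the one above, and the threshold is $n^{-1-1/(k^*(P_\ell,2)-1)}$. A related game for edge-colorings is treated in~\cite{BMS}.

The \emph{greedy strategy} uses color~2 unless this completes a copy of~$F$ in that color. It is optimal for cliques, cycles and stars, among others, and for paths it gives $k^*(P_\ell,2)\geq \ell^2$ (see \cite{MaS,MS}). The main result of M\"utze and Sp\"ohel~\cite[Theorem~4]{MS} is that
\[
  \Theta(\ell^{2.01})\leq k^*(P_\ell,2)\leq\Theta(\ell^{2.59}),
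\]
so that for paths the greedy strategy is off by a polynomial factor.

Their proof is the only one we are aware of. It first expresses $k^*(P_\ell,2)$ as a maximum, over monotone lattice walks, of the output of a recursion, and establishes a periodicity lemma for that recursion. The upper bound then comes from a joint induction for three statements about asymptotic growth rates. The lower bound comes from finding nearly optimal walks for an asymmetric game with $P_4$ in one color, nesting them at many scales, and controlling the error terms.

\subsection{Our results}

We prove the theorem of M\"utze and Sp\"ohel without any of these steps, in the following explicit form. Note that $1+\log_2 3=2.584\ldots<2.59$.

\begin{theorem}[Main result]\label{thm:main}
For every $\ell\geq 2$ we have
\[
  \tfrac{1}{44}\,\ell^{2.01}\leq k^*(P_\ell,2)\leq \ell^{\,1+\log_2 3}.
\]
\end{theorem}

The exponents are those of~\cite{MS}; our contribution is the proof, which relies on no earlier result. The recursion in~\cite{MS} also yields exact values for small $\ell$ and precise results on asymmetric games, and we do not reprove these.

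\subsection{About the proofs}

For the upper bound we let the two colors have different target lengths, and show that Builder can double the target in color~2 if he is allowed trees three times as large. This factor~3 is the one in \cite[Lemma~17]{MS}, where it is extracted from the recursion. We observe that it can be obtained on the board, by the gluing construction that M\"utze and Sp\"ohel use for trees versus stars \cite[Lemma~9]{MS}.

The main novelty is in the lower bound. Painter maintains inequalities of the form
\[
  a\cdot(v(P)+1)\leq 3v(T)+1+b,
\]
where $P$ is a monochromatic path, $T$ is its component, and $(a,b)$ ranges over a list that depends on the color of~$P$. Suppose that each color for a new vertex would violate an inequality. We take a convex combination of the two violations and find that it contradicts two inequalities with smaller coefficients, applied to the pieces that the new vertex joins. Using all pairs $(a,a^2)$ with $a>0$ for both colors, and weights $\frac12,\frac12$, this gives a bound of order $\ell^2$. To do better, $b$ has to grow more slowly than~$a^2$. This becomes possible if the two lists occupy alternating scales and the weights are $\varphi^{-2},\varphi^{-1}$, where $\varphi$ is the golden ratio.

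Bounding the size of a component in terms of its monochromatic paths, by induction over the four trees joined by a new vertex, is an idea from \cite[Lemma~14]{MS}. Linear functions of $v(P)+1$ and self-similarity also play a role in that paper \cite[Lemmas~15 and~20]{MS}. The two lists and the convex combination argument are new to the best of our knowledge.

\subsection{Organization of this paper}

Section~\ref{sec:builder} contains Builder's strategy and proves the upper bound. Section~\ref{sec:painter}, which is independent of it, contains Painter's strategy and proves the lower bound.

\section{A strategy for Builder}\label{sec:builder}

In the \emph{$(P_\ell,P_c)$-avoidance game}, Builder wins once there is a $P_\ell$ in color~1 or a $P_c$ in color~2. Let $k^*(P_\ell,P_c)$ be the least tree size restriction under which he can force this.

\begin{lemma}[Doubling step]\label{lemma:doubling}
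Let $c,D\geq 1$ be integers such that $k^*(P_j,P_c)\leq Dj$ for all $j\geq 1$. Then $k^*(P_\ell,P_{2c+1})\leq 3D\ell$ for all $\ell\geq 1$.
\end{lemma}

\begin{proof}
For each $j=1,\ldots,\ell$, Builder plays and wins the $(P_j,P_c)$-avoidance game with restriction $Dj$ a total of $4\ell$ times, each time on fresh vertices. Call $j$ \emph{good} if at least $2\ell$ of these plays end with a $P_j$ in color~1. If $\ell$ is good, he has won. Otherwise let $m$ be the least index that is not good. The board now contains, all in distinct components,
\begin{itemize}
\item for each $1\leq j<m$, at least $2\ell$ copies of $P_j$ in color~1, in components of size at most $Dj$;
\item at least $2\ell$ copies of $P_c$ in color~2, in components of size at most $Dm$.
\end{itemize}

Write $\ell=qm+r$ with $0\leq r<m$, so that $1\leq q\leq\ell$. From the paths in color~1, Builder selects $Q_1,\ldots,Q_q$ with $m-1$ vertices each and $Q_{q+1}$ with $r$ vertices, where paths with no vertices are simply omitted. He then presents new vertices $u_1,\ldots,u_q$ so that
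\[
  Q_1\,u_1\,Q_2\,u_2\cdots Q_q\,u_q\,Q_{q+1}
\]
is a path on $\ell$ vertices. On presenting $u_i$, he also joins it to one end of each of two unused copies of $P_c$ in color~2. If some $u_i$ receives color~2, there is a $P_{2c+1}$ in color~2. If none does, there is a $P_\ell$ in color~1. No cycle is created, and the number of vertices in the resulting tree is at most
\[
  q\bigl(D(m-1)+1+2Dm\bigr)+Dr\leq 3Dqm+Dr\leq 3D\ell. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
By presenting a path, Builder achieves $k^*(P_j,P_1)\leq j$ for all~$j$. Applying Lemma~\ref{lemma:doubling} $t$ times gives $k^*(P_\ell,P_{2^{t+1}-1})\leq 3^t\ell$. For $t:=\lfloor\log_2\ell\rfloor$ we have $2^{t+1}-1\geq\ell$, and therefore $k^*(P_\ell,2)\leq 3^t\ell\leq\ell^{\,1+\log_2 3}$.
\end{proof}

\section{A strategy for Painter}\label{sec:painter}

\subsection{Two lists of coefficients}

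Let $\varphi:=(1+\sqrt5)/2$, so that $\varphi^{-2}+\varphi^{-1}=1$, and set
\[
  \rho:=2.6055,\qquad \gamma:=2.87.
\]
These constants, whose choice is explained in Remark~\ref{remark:constants}, satisfy
\begin{equation}\label{eq:constants}
  \frac{\rho}{\varphi^2}-\frac{2}{\rho}\;\geq\;
  \max\Bigl\{\,2-\frac{\gamma}{\varphi},\ \frac{2\gamma}{\rho^2}-\frac{1}{\varphi}\,\Bigr\}.
\end{equation}
Indeed, from left to right the three expressions equal $0.22760\ldots$, $0.22624\ldots$ and $0.22749\ldots$.

For every $n\in\mathbb{Z}$, the two \emph{pairs of level $n$} are
\[
  (\varphi^n,\rho^n)\qquad\text{and}\qquad(\varphi^{n+1},\gamma\rho^n).
\]
Let $L_1$ be the set of pairs of odd level and $L_2$ the set of pairs of even level. Every pair $(a,b)$ satisfies
\begin{equation}\label{eq:null}
  a\leq 1+b,
\end{equation}
since $a\leq b$ at levels $n\geq0$ and $a\leq1$ at levels $n<0$. The next lemma is the key property of the two lists.

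\begin{lemma}[Combining two pairs]\label{lemma:combining}
For any $(a_1,b_1)\in L_1$ and $(a_2,b_2)\in L_2$ there are $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, and pairs $(\theta_1a_1,d_1)\in L_1$ and $(\theta_2a_2,d_2)\in L_2$, such that
\begin{equation}\label{eq:combining}
  2d_1+2d_2\leq\theta_1b_1+\theta_2b_2.
\end{equation}
\end{lemma}

\begin{proof}
The two given pairs have different levels. Say that $(a_2,b_2)$ has the lower level~$n$; in the other case, exchange the indices 1 and 2 in what follows. Then $b_1\geq\rho^{n+1}$. We take $\theta_1:=\varphi^{-2}$, $\theta_2:=\varphi^{-1}$ and $d_1:=b_1/\rho^2$. The pair $(\theta_1a_1,d_1)$ lies two levels below $(a_1,b_1)$, hence in the same list. As the left hand side of~\eqref{eq:constants} is positive, we have
\[
  \theta_1b_1-2d_1=\Bigl(\frac{\rho}{\varphi^2}-\frac2\rho\Bigr)\frac{b_1}{\rho}
  \geq\Bigl(\frac{\rho}{\varphi^2}-\frac2\rho\Bigr)\rho^n.
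\]
There are two possibilities for the other pair.
\begin{itemize}
\item If $(a_2,b_2)=(\varphi^{n+1},\gamma\rho^n)$, take $d_2:=\rho^n$. Then $(\theta_2a_2,d_2)$ is a pair of level~$n$, and $2d_2-\theta_2b_2=(2-\gamma/\varphi)\rho^n$.
\item If $(a_2,b_2)=(\varphi^{n},\rho^n)$, take $d_2:=\gamma\rho^{n-2}$. Then $(\theta_2a_2,d_2)$ is a pair of level~$n-2$, and $2d_2-\theta_2b_2=(2\gamma/\rho^2-1/\varphi)\rho^n$.
\end{itemize}
In both cases \eqref{eq:constants} gives $2d_2-\theta_2b_2\leq\theta_1b_1-2d_1$, which is~\eqref{eq:combining}.
\end{proof}

\subsection{The strategy}

Define the \emph{weight} of a tree $T$ as $w(T):=3v(T)+1$. Painter's strategy is to use any color that preserves the following invariant.

\begin{lemma}[Strategy invariant]\label{lemma:invariant}
As long as the board is a forest, Painter can ensure that the following holds after every step: for $i\in\{1,2\}$, every path $P$ in color~$i$ and the component $T$ containing it satisfy
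\begin{equation}\label{eq:invariant}
  a\cdot(v(P)+1)\leq w(T)+b\qquad\text{for all }(a,b)\in L_i.
\end{equation}
\end{lemma}

\begin{proof}
The invariant holds on the empty board. Note also that by~\eqref{eq:null}, the inequalities~\eqref{eq:invariant} are true if $P$ and $T$ are both the null graph, which has no vertices and weight~1.

Suppose that the invariant holds and Builder presents a vertex $u$. Let $T$ be the component containing~$u$. Since components only grow, paths that avoid $u$ continue to satisfy~\eqref{eq:invariant}. Assume for a contradiction that neither color for $u$ preserves the invariant. Then for each $i\in\{1,2\}$ there are a path $Q_i$ containing $u$, all of whose other vertices have color~$i$, and a pair $(a_i,b_i)\in L_i$ with
\begin{equation}\label{eq:violation}
  w(T)+b_i<a_i\,(v(Q_i)+1).
\end{equation}

Deleting $u$ from $Q_i$ leaves two paths $Q_{i,1}$ and $Q_{i,2}$ in color~$i$, possibly null, with
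\begin{equation}\label{eq:lengths}
  v(Q_i)+1=(v(Q_{i,1})+1)+(v(Q_{i,2})+1).
\end{equation}
Let $T_{i,j}$ be the component that contained $Q_{i,j}$ before $u$ arrived, or the null graph if $Q_{i,j}$ is null. The non-null trees among these four are attached to $u$ through different neighbors, so they are disjoint, as $T$ has no cycle. Hence
\begin{equation}\label{eq:weights}
  \sum_{i,j}w(T_{i,j})\leq 3(v(T)-1)+4=w(T).
\end{equation}

Take $\theta_i$ and $d_i$ from Lemma~\ref{lemma:combining}. We add up the two inequalities~\eqref{eq:violation} with weights $\theta_1$ and $\theta_2$, and then apply~\eqref{eq:invariant} to each $Q_{i,j}\subseteq T_{i,j}$ with the pair $(\theta_ia_i,d_i)\in L_i$. Using \eqref{eq:lengths} and~\eqref{eq:weights} we obtain
\[
  w(T)+\theta_1b_1+\theta_2b_2
  <\sum_{i,j}\theta_ia_i\,(v(Q_{i,j})+1)
  \leq\sum_{i,j}\bigl(w(T_{i,j})+d_i\bigr)
  \leq w(T)+2d_1+2d_2,
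\]
contradicting~\eqref{eq:combining}.
\end{proof}

\subsection{Putting everything together}

It remains to pick the pair that suits a path on $\ell$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Set
\[
  z:=\frac{\rho}{\varphi}=1.61028\ldots\qquad\text{and}\qquad
  \eta:=\frac{\ln\varphi}{\ln z}=\frac{0.481211\ldots}{0.476412\ldots}=1.01007\ldots.
\]
Let Painter play as in Lemma~\ref{lemma:invariant}, and suppose that a $P_\ell$ in color~$i$ appears in a component~$T$. Let $n$ be the largest integer with $n\equiv i\pmod 2$ and $z^n\leq\ell/2$. Then $z^n>\ell/(2z^2)>\ell/5.2$. Applying~\eqref{eq:invariant} with $(\varphi^n,\rho^n)\in L_i$ gives
\[
  4v(T)\geq w(T)\geq\varphi^n(\ell+1)-\rho^n
  =(z^n)^\eta\,(\ell+1-z^n)
  \geq\Bigl(\frac{\ell}{5.2}\Bigr)^{\eta}\cdot\frac{\ell}{2}
  \geq\frac{\ell^{2.01}}{11}.
\]
So Builder cannot win without creating a component with at least $\ell^{2.01}/44$ vertices.
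\end{proof}

\begin{remark}\label{remark:constants}
The exponent $1+\eta$ exceeds $2$ because $\rho<\varphi^2=2.618\ldots$. That such a $\rho$ is compatible with~\eqref{eq:constants} can be seen without numerical work. For $\rho=\varphi^2$, condition~\eqref{eq:constants} holds strictly whenever $3\varphi-2<\gamma<(3\varphi+1)/2$, and this interval is non-empty since $\varphi<5/3$. By continuity, $\rho$ can be decreased a little. The specific values of $\rho$ and $\gamma$ serve only to bring the exponent above~$2.01$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BMS}
M.~Belfrage, T.~M\"utze, and R.~Sp\"ohel.
\newblock Probabilistic one-player Ramsey games via deterministic two-player games.
\newblock {\em SIAM J. Discrete Math.}, 26(3):1031--1049, 2012.

\bibitem{MaS}
M.~Marciniszyn and R.~Sp\"ohel.
\newblock Online vertex-coloring games in random graphs.
\newblock {\em Combinatorica}, 30(1):105--123, 2010.

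\bibitem{MRS}
T.~M\"utze, T.~Rast, and R.~Sp\"ohel.
\newblock Coloring random graphs online without creating monochromatic subgraphs.
\newblock In {\em Proceedings of SODA '11}, pages 145--158, 2011. Full version: arXiv:1103.5849.

\bibitem{MS}
T.~M\"utze and R.~Sp\"ohel.
\newblock On the path-avoidance vertex-coloring game.
\newblock {\em Electron. J. Combin.}, 18(1):Paper 163, 2011. Statement numbers refer to arXiv:1103.5657.

\end{thebibliography}

\end{document}
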